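\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\jac}[2]{\Big(\frac{#1}{#2}\Big)}

\title[Large Galois groups and no stable primes]{Quadratic polynomials with large Galois groups\\ and no stable primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prime is stable for a polynomial if every iterate remains irreducible modulo that prime. Jones conjectured that a typical quadratic polynomial has only finitely many stable primes. We prove this for $(x-c)^2+2c$ whenever $-1$ or $2(c+2)$ is a square in the ground field, by showing that there are no stable primes at all. We then find, over every number field, infinitely many such polynomials whose arboreal Galois representation is surjective. For example, the $n$th iterate of $x^2-5x+45/4$ is irreducible modulo a set of primes of density $2^{-n}$, but no prime belongs to all of these sets.
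\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $f(x)\in K[x]$ be a monic polynomial, and write $f^n$ for its $n$-fold composite. For $n\geq1$, let $\cP_n(f)$ be the set of primes $\fp$ of $K$ such that the coefficients of $f$ are integral at $\fp$ and $f^n$ is irreducible modulo $\fp$. These sets decrease with $n$, and the elements of
\[\cP(f):=\bigcap_{n\geq1}\cP_n(f)\]
are called the \emph{stable primes} of $f$. It is an open problem in arithmetic dynamics to decide when $\cP(f)$ is finite; see \cite[\S6]{Jones} and \cite[Question 19.12]{Trends}.

Suppose that $f$ is quadratic, with critical point $\gamma$. The relevant data are then the square classes of
\begin{equation}\label{eq:orbit}
u_1=-f(\gamma),\qquad u_n=f^n(\gamma)\quad(n\geq2).
\end{equation}
If a product of an odd number of the $u_n$ is a square in $K$, then a single iterate of $f$ is reducible modulo every odd prime, and there is nothing more to ask. (Throughout, $0$ counts as a square, and a prime is \emph{odd} if it does not divide $2$.) If no such product is a square, we call $f$ \emph{unobstructed}. In this case each $\cP_n(f)$ has positive density. When the $u_n$ generate a finite subgroup of $K^*/(K^*)^2$, so does $\cP(f)$; see \cite[Theorem 6.1]{Jones}. For the remaining, typical, case Jones made the following prediction.

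\begin{conj}[{\cite[\S6]{Jones}}]\label{conj:Jones}
If $f$ is unobstructed and the $u_n$ generate an infinite subgroup of $K^*/(K^*)^2$, then $\cP(f)$ is finite.
\end{conj}

The basic examples are the polynomials whose iterates have the largest possible Galois groups. If the iterates of $f$ are separable, their roots form an infinite binary rooted tree $T_2$, and the absolute Galois group of $K$ acts on this tree through a subgroup
\[G_\infty(f)\leq\Aut(T_2),\]
the image of the \emph{arboreal representation}. When $G_\infty(f)=\Aut(T_2)$, the hypotheses of Conjecture \ref{conj:Jones} hold and $\cP_n(f)$ has density exactly $2^{-n}$; see Corollary \ref{cor:density}.

Previous work on this problem shows that stable primes are sparse. Density zero results, which also cover maps of higher degree, are due to Ferraguti \cite{Ferraguti} and K\"onig \cite{Konig}. Quantitative bounds were obtained by M\'erai, Ostafe and Shparlinski, and recently by Ostafe, Shparlinski and Tran. For quadratic polynomials they include the following.

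\begin{thm}[\cite{MOS,OST}]\label{thm:known}
Let $f(x)\in\ZZ[x]$ be quadratic with infinite critical orbit, and let $P_f(Q)$ be the number of its stable primes in $[Q,2Q]$. Then
\[P_f(Q)\leq\frac{Q}{\log Q}\cdot\frac{(\log\log\log\log Q)^{2+o(1)}}{\log\log\log Q}.\]
Under the Generalized Riemann Hypothesis and the $abc$ conjecture, $P_f(Q)\ll Q^{7/8}/\log Q$.
\end{thm}

Finiteness is a statement of a different kind. Every $\cP_n(f)$ is infinite, so no fixed iterate can detect it. To our knowledge, Conjecture \ref{conj:Jones} has not been verified for any polynomial over $\QQ$ that satisfies its hypotheses. In this paper we supply such polynomials, over $\QQ$ and over every other number field. They come from the family
\[f_c(x)=(x-c)^2+2c,\]
for which we prove:

\begin{thm}\label{thm:stable}
Let $K$ be a number field and let $c\in K^*$.
\begin{enumerate}[topsep=6pt,itemsep=6pt]
\item[\textup{(1)}] If $-1$ or $2(c+2)$ is a square in $K$, then $\cP(f_c)=\varnothing$.
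\item[\textup{(2)}] If $c$ has positive odd valuation at some odd prime of $K$, then $f_c$ satisfies the hypotheses of Conjecture \textup{\ref{conj:Jones}}.
\end{enumerate}
In particular, if $\sqrt{-1}\in K$, then Conjecture \textup{\ref{conj:Jones}} holds for the entire family.
\end{thm}

Over $\QQ$ this gives examples with integer coefficients:

\begin{cor}\label{cor:integer}
Let $c=8k^2-2$ for an integer $k\geq1$. Then $f_c(x)\in\ZZ[x]$ satisfies the hypotheses of Conjecture \textup{\ref{conj:Jones}} and has no stable primes.
\end{cor}

\begin{rmk}
The first of these polynomials is $x^2-12x+48$. For all of them, the counting function in Theorem \ref{thm:known} is identically zero.
\end{rmk}

One might suspect that the absence of stable primes reflects some defect in the Galois groups of the iterates. Our second theorem shows that it does not.

\begin{thm}\label{thm:main}
The following statements hold.
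\begin{enumerate}[topsep=6pt,itemsep=6pt]
\item[\textup{(1)}] Let $K=\QQ$ and let $c=(k^2-4)/2$ for an odd integer $k\geq3$. Then
\[G_\infty(f_c)=\Aut(T_2)\qquad\text{and}\qquad\cP(f_c)=\varnothing.\]
\item[\textup{(2)}] For every number field $K$, there are infinitely many $c\in\QQ$ for which the same two conclusions hold over $K$.
\end{enumerate}
\end{thm}

\begin{rmk}
The polynomial $f_c$ is conjugate to $x^2+c$, so these examples are pairwise non-conjugate. Taking $k=3$ gives the polynomial $x^2-5x+45/4$ of the abstract.
\end{rmk}

\begin{rmk}
We do not prove Conjecture \ref{conj:Jones} in general. In particular, the prediction that $3$ is the only stable prime of $x^2+1$ \cite[Conjecture 6.3]{Jones} remains open.
\end{rmk}

To prove Theorem \ref{thm:stable}, we show that stability modulo $\fp$ would prevent the critical orbit from ever repeating in the residue field. The closest earlier result is due to Ferraguti, Micheli and Schnyder \cite[Lemma 3.1]{FMS}, who used a pigeonhole argument of this type to prove that no polynomial $x^2+c$ is stable over $\FF_p$ when $p\equiv7\pmod 8$. What is new here is a family for which the argument works in every finite field containing $\sqrt{-1}$. A single quadratic condition on the parameter then disposes of all the other primes.

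The difficulty in Theorem \ref{thm:main} is that the numbers $u_n$ have many common factors, whose multiplicities we do not control. We therefore test their independence modulo squares with Jacobi symbols, instead of looking for primitive prime divisors. The use of moduli built from the critical orbit goes back to Stoll \cite{Stoll}. We evaluate our symbols by running the Euclidean algorithm on their indices, as Terjanian \cite{Terjanian} and Rotkiewicz \cite{Rotkiewicz} did for Lucas and Lehmer numbers. Lastly, Section \ref{sec:other} contains a cubic analog of Theorem \ref{thm:stable} and some comments on $x^2+c$.

\section{Relating Irreducibility and Square Classes}\label{sec:squares}

We first recall how the sequence \eqref{eq:orbit} governs both the sets $\cP_n(f)$ and the group $G_\infty(f)$. The following criterion is standard; see \cite[Proposition 4.2]{JonesLMS} and \cite[Proposition 2.3]{JB}. We include the short proof, since we use it one iterate at a time and adapt it in Section \ref{sec:other}.

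\begin{prop}\label{prop:irre}
Let $f$ be a monic quadratic polynomial over a field $F$ of characteristic not $2$. If none of $u_1,\dots,u_n$ is a square in $F$, then $f^n$ is irreducible over $F$. If $F$ is finite, the converse holds as well.
\end{prop}

\begin{proof}
If $f^n=f^{n-1}\circ f$ is irreducible, then so is $f^{n-1}$. By induction we may therefore assume, for both assertions, that $f^{n-1}$ is irreducible; here $f^0(x)=x$. Let $\beta$ be a root of $f^{n-1}$. By Capelli's lemma, $f^n$ is irreducible over $F$ if and only if
\[f(x)-\beta=(x-\gamma)^2-\big(\beta-f(\gamma)\big)\]
is irreducible over $F(\beta)$, that is, if and only if $\beta-f(\gamma)$ is not a square in $F(\beta)$. The norm of this element to $F$ is $(-1)^{2^{n-1}}f^n(\gamma)=u_n$. A square has square norm, and in an extension of finite fields every element with square norm is a square.
\end{proof}

For Galois groups we use the next theorem. It is due to Stoll \cite{Stoll} for the polynomials $x^2+c$, and we quote the general form from Hindes \cite[Theorem 2.4]{Hindes}.

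\begin{thm}\label{thm:criterion}
Let $f$ be a monic quadratic polynomial over a number field $K$. Then $G_\infty(f)=\Aut(T_2)$ if and only if no nonempty finite product $\prod_{n\in S}u_n$, with $S\subset\ZZ_{\geq1}$, is a square in $K$.
\end{thm}

Together, these two results give the densities mentioned in the introduction.

\begin{cor}\label{cor:density}
If $f$ is unobstructed, then $\cP_n(f)$ has positive density for every $n$. If $G_\infty(f)=\Aut(T_2)$, then this density is $2^{-n}$, and $f$ satisfies the hypotheses of Conjecture \textup{\ref{conj:Jones}}.
\end{cor}

\begin{proof}
Let $V_n\leq K^*/(K^*)^2$ be the subgroup generated by $u_1,\dots,u_n$. Since $f$ is unobstructed, there is a unique character $V_n\to\{\pm1\}$ sending each $u_j$ to $-1$. By Kummer theory, exactly one automorphism of $K(\sqrt{u_1},\dots,\sqrt{u_n})/K$ negates every $\sqrt{u_j}$. By Proposition \ref{prop:irre}, the set $\cP_n(f)$ consists, up to finitely many primes, of those with this Frobenius element. Hence it has density $1/\#V_n$, by Chebotarev's theorem. The second assertion follows from Theorem \ref{thm:criterion}.
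\end{proof}

\section{Stable Primes: $f_c(x)=(x-c)^2+2c$}\label{sec:stable}

Let $\phi_c(x)=x^2+c$, and let $a_n=\phi_c^n(0)$ for $n\geq0$. Then $f_c^n(x)=\phi_c^n(x-c)+c$, so that studying the roots of $f_c^n$ amounts to studying the preimages under $\phi_c$ of the basepoint $-c$. The critical point of $f_c$ is $c$, and \eqref{eq:orbit} becomes
\begin{equation}\label{eq:u}
u_1=-2c,\qquad u_n=a_n+c\quad(n\geq2).
\end{equation}
The special feature of this basepoint is that the involution $x\mapsto-x$, which preserves the fibers of $\phi_c$, exchanges it with the critical value $c$.

\begin{prop}\label{prop:finite}
Let $q$ be an odd prime power and let $c\in\FF_q$. If $-1$ or $2(c+2)$ is a square in $\FF_q$, then $f_c^n$ is reducible over $\FF_q$ for $n=(q+1)/2$.
\end{prop}

\begin{proof}
Suppose that $f_c^n$ is irreducible, and note that $n\geq2$. By Proposition \ref{prop:irre}, the elements $u_1,\dots,u_n$ are non-squares. In particular,
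\[u_1u_2=-c^2\cdot2(c+2)\]
is a nonzero square. Under either hypothesis, it follows that $-1$ is a square in $\FF_q$.

Now consider the set
\[X=\big\{x\in\FF_q\,:\;x-c\text{ is a square and }x+c\text{ is not a square}\big\}.\]
For $1\leq j\leq n$, the element $a_j-c=a_{j-1}^2$ is a square, and $a_j+c=\pm u_j$ is not. Hence $a_1,\dots,a_n\in X$.

If $x\in X$, then $-x+c=-(x-c)$ is a square, and so $-x\notin X$. This has three consequences: $0\notin X$, the set $X$ has at most $(q-1)/2$ elements, and $\phi_c$ is injective on $X\cup\{0\}$. Since $n>(q-1)/2$, we have $a_i=a_j$ for some $1\leq i<j\leq n$. All of $a_0,\dots,a_n$ lie in $X\cup\{0\}$, so we may cancel $\phi_c$ from this equation $i$ times. We obtain $0=a_0=a_{j-i}\in X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\fp$ be a prime at which the coefficients of $f_c$ are integral. The constant term is $c^2+2c$, so $c$ is integral at $\fp$. If $\fp$ divides $2$, then $f_c\equiv(x-c)^2\pmod\fp$ is reducible. If $\fp$ is odd, then a square root of $-1$ or of $2(c+2)$ in $K$ is integral at $\fp$, and Proposition \ref{prop:finite} applies to the residue field. This proves (1).

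For (2), let $v$ be the valuation at an odd prime such that $v(c)$ is positive and odd. In the corresponding local ring, $a_n\equiv c\pmod{c^2}$ for all $n\geq1$. By \eqref{eq:u}, we have $v(u_n)=v(c)$ for all $n$. A product of an odd number of the $u_n$ therefore has odd valuation, and $f_c$ is unobstructed. Likewise $v(a_{n+1}+a_n)=v(c)$ for all $n\geq0$, and the identity
\[a_{n+2}-a_{n+1}=(a_{n+1}-a_n)(a_{n+1}+a_n)\]
gives $v(a_{n+1}-a_n)=(n+1)v(c)$. Thus the critical orbit is infinite, and $u_2,u_3,\dots$ are distinct.

Suppose that the $u_n$ generate a finite subgroup of $K^*/(K^*)^2$. Since $u_{n+3}=f_c^3(u_n)$ for $n\geq2$, there is then some $D\in K^*$ for which the curve
\[Dy^2=f_c^3(x)\]
has infinitely many $K$-rational points. But $f_c^3$ is irreducible of degree $8$ by Proposition \ref{prop:irre}, so this curve has genus $3$. This contradicts Faltings' theorem \cite{Faltings}.
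\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integer}]
Here $2(c+2)=(4k)^2$. Moreover, $c/2=4k^2-1$ is a positive integer congruent to $3$ modulo $4$, so some odd prime divides it to an odd power. Both parts of Theorem \ref{thm:stable} apply.
\end{proof}

\section{Galois Groups: $f_c(x)=(x-c)^2+2c$ and $2c\equiv5\pmod 8$}\label{sec:Galois}

We deduce Theorem \ref{thm:main} from the following result, which reduces surjectivity to a condition on $u_1$ and $u_2$.

\begin{thm}\label{thm:surjective}
Let $N\equiv5\pmod 8$ be a positive integer, let $c=N/2$, and let $K$ be a number field such that every odd prime number ramified in $K$ divides $N$. If none of
\[-N,\qquad N(N+4),\qquad-(N+4)\]
is a square in $K$, then $G_\infty(f_c)=\Aut(T_2)$ over $K$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $2(c+2)=N+4$ when $c=N/2$. For (1), we have $N=k^2-4\equiv5\pmod8$ and $N+4=k^2$, so $\cP(f_c)=\varnothing$ by Theorem \ref{thm:stable}. The integers $-N$ and $-(N+4)$ are negative, and $N(N+4)\equiv5\pmod 8$. Hence Theorem \ref{thm:surjective} applies with $K=\QQ$.

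For (2), let $\Delta$ be the product of the odd prime numbers ramified in $K$, and fix distinct odd prime numbers $\ell$ and $\ell'$ not dividing $\Delta$. An integer that is exactly divisible by $\ell$ or by $\ell'$ is not a square in $K$.

Suppose first that $-1$ is not a square in $K$. Let $N=k^2-4$, where $k\geq3$ is any odd integer with
\[k\equiv2\pmod\Delta\qquad\text{and}\qquad k\equiv2+\ell\pmod{\ell^2}.\]
Then $N\equiv5\pmod8$ and $\Delta$ divides $N$. Both $-N$ and $N(N+4)$ are exactly divisible by $\ell$, and $-(N+4)=-k^2$ is not a square in $K$.

If instead $-1$ is a square in $K$, let $N$ be any positive multiple of $\Delta$ with
\[N\equiv5\pmod8,\qquad N\equiv\ell\pmod{\ell^2},\qquad N+4\equiv\ell'\pmod{\ell'^2}.\]
Again, none of the three integers in Theorem \ref{thm:surjective} is a square in $K$.

In each case there are infinitely many choices for $N$, and both Theorem \ref{thm:stable}(1) and Theorem \ref{thm:surjective} apply to $c=N/2$.
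\end{proof}

For the rest of this section, $N$ and $c$ are as in Theorem \ref{thm:surjective}. We put $g_m=a_m/c$ and $w_r=g_{r+1}+1$ for $m,r\geq0$. These are elements of $\ZZ[1/2]$, and they satisfy
\[g_0=0,\qquad g_1=1,\qquad g_{m+1}=cg_m^2+1,\qquad w_0=2.\]
For $m,r\geq1$, their numerators are
\[A_m=2^{2^{m-1}-1}g_m\qquad\text{and}\qquad B_r=2^{2^r-1}w_r.\]
Indeed, $A_1=1$, and
\begin{equation}\label{eq:AB}
A_{m+1}=NA_m^2+2^{2^m-1},\qquad B_r=NA_r^2+2^{2^r},
\end{equation}
so that all the $A_m$ and $B_r$ are positive odd integers. It also follows that
\begin{equation}\label{eq:mod8}
B_1=N+4\equiv1\pmod 8,\qquad A_m\equiv B_r\equiv5\pmod8\quad(m\geq3,\ r\geq2).
\end{equation}
In this notation, \eqref{eq:u} reads
\begin{equation}\label{eq:uB}
u_1=-N,\qquad u_{r+1}=NB_r/2^{2^r}\quad(r\geq1).
\end{equation}
Finally, for integers $r\geq1$ and $m$, define
\[\epsilon_r(m)=\begin{cases}1&\text{if $jm\equiv1\pmod r$ for some integer $j$ with $0<j\leq r/2$,}\\0&\text{otherwise.}\end{cases}\]
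In particular, $\epsilon_1$ is identically zero. The proof of Theorem \ref{thm:surjective} rests on two facts about these functions, which we establish afterwards: they compute the Jacobi symbols of the $B_r$ modulo the $A_m$ (Lemma \ref{lem:jacobi}), and they satisfy no linear relation modulo $2$ for $r\geq2$ (Lemma \ref{lem:independent}).

\begin{proof}[Proof of Theorem \ref{thm:surjective}]
By Theorem \ref{thm:criterion}, we must rule out the existence of a nonempty finite set $S$ such that $\prod_{n\in S}u_n$ is a square in $K$. Given such a set, let $D$ be the squarefree integer in the rational square class of this product. Then $\sqrt D\in K$, so every odd prime factor of $D$ ramifies in $K$ and hence divides $N$.

Let $I=\{r\geq2: r+1\in S\}$. By \eqref{eq:uB}, there are $\delta\in\{0,1\}$ and a squarefree integer $E$, whose odd prime factors divide $N$, such that
\begin{equation}\label{eq:square}
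E\cdot B_1^{\delta}\cdot\prod_{r\in I}B_r\quad\text{is a perfect square.}
\end{equation}
The $B_r$ are positive and odd, so $E$ is positive and odd. Thus $E$ divides $N$.

Let $m\geq3$. By \eqref{eq:AB}, the integer $A_m$ is congruent modulo $N$ to an odd power of $2$. Hence $A_m$ is prime to $E$. Since $A_m\equiv1\pmod4$, quadratic reciprocity gives
\[\jac{E}{A_m}=\jac{A_m}{E}=\jac{2}{E}.\]
We now take the Jacobi symbol of \eqref{eq:square} modulo $A_m$. By Lemma \ref{lem:jacobi}, we obtain
\[(-1)^{\sum_{r\in I}\epsilon_r(m)}=\jac{2}{E}\qquad\text{for all }m\geq3.\]
The right side does not depend on $m$, so $I$ is empty by Lemma \ref{lem:independent}. Therefore $S\subseteq\{1,2\}$. However, up to rational squares, $u_1$, $u_2$ and $u_1u_2$ equal $-N$, $N(N+4)$ and $-(N+4)$, and none of these is a square in $K$.
\end{proof}

It remains to prove the two lemmas. Below, congruences are taken in $\ZZ[1/2]$. The Jacobi symbol of an element of $\ZZ[1/2]$ modulo a positive odd integer means the symbol of its residue class.

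\begin{lem}\label{lem:jacobi}
For all $m\geq2$ and $r\geq1$, the integers $A_m$ and $B_r$ are coprime, and
\[\jac{B_r}{A_m}=(-1)^{\epsilon_r(m)}.\]
\end{lem}

\begin{proof}
Modulo $A_m$ we have $g_m\equiv g_0$, and modulo $B_r$ we have $g_{r+1}\equiv-g_1$. Applying the even polynomial $cx^2+1$ repeatedly, we find that
\begin{align}
g_{i+m}&\equiv g_i\pmod{A_m}\qquad\text{for all }i\geq0,\label{eq:periodA}\\
g_{i+r}&\equiv g_i\pmod{B_r}\qquad\text{for all }i\geq2.\label{eq:periodB}
\end{align}
Modulo a common prime factor of $A_m$ and $B_r$, we would have
\[-1\equiv g_{r+1}\equiv g_{m+r+1}\equiv g_{m+1}\equiv g_1=1.\]
This is impossible, since such a prime is odd.

Write $J(m,r)$ for the symbol in the statement. By \eqref{eq:mod8} we have $B_r\equiv1\pmod 4$. Moreover, $A_m/g_m$ and $B_r/w_r$ are odd powers of $2$. Quadratic reciprocity therefore gives two expressions,
\[J(m,r)=\jac{2w_r}{A_m}=\jac{2g_m}{B_r}.\]
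Combining the first with \eqref{eq:periodA}, and the second with \eqref{eq:periodB}, we see that
\begin{equation}\label{eq:rules}
J(m,r+m)=J(m,r)=J(m+r,r)\qquad(m\geq2,\ r\geq1).
\end{equation}
Furthermore, $w_m\equiv w_0=2\pmod{A_m}$ and $g_{r+1}\equiv-1\pmod{B_r}$. Hence, by \eqref{eq:mod8},
\begin{equation}\label{eq:initial}
J(m,m)=1\qquad\text{and}\qquad J(r+1,r)=\jac{-2}{B_r}=\begin{cases}\phantom{-}1&\text{if }r=1,\\-1&\text{if }r\geq2.\end{cases}
\end{equation}
These rules determine $J$, by induction on $m+r$. Namely, if $r>m$ we may replace $r$ by $r-m$; if $m\geq r+2$ we may replace $m$ by $m-r$; and otherwise \eqref{eq:initial} applies. So it suffices to check that $(-1)^{\epsilon_r(m)}$ also satisfies \eqref{eq:rules} and \eqref{eq:initial}.

All of this is immediate from the definition, except for the identity $\epsilon_{r+m}(m)=\epsilon_r(m)$. For that, we claim that when $m\geq2$ and $r\geq1$,
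\begin{equation}\label{eq:dual}
\epsilon_r(m)=1\iff sr\equiv-1\pmod m\ \text{ for some integer $s$ with $0<s<m/2$}.
\end{equation}
The condition on the right depends only on $r$ modulo $m$, so the claim gives the identity. To prove the claim, let $j$ and $s$ be integers with $jm-sr=1$. Since $m\geq2$, we have $j>0$ if and only if $s>0$. In addition,
\[m(r-2j)=r(m-2s)-2.\]
If $r-2j\geq0$, then $m-2s>0$. Conversely, if $m-2s>0$, then $m(r-2j)\geq-1$, and so $r-2j\geq0$. Thus $0<j\leq r/2$ if and only if $0<s<m/2$, which proves \eqref{eq:dual}.
\end{proof}

\begin{lem}\label{lem:independent}
Let $I$ be a nonempty finite set of integers $r\geq2$. Then the parity of $\sum_{r\in I}\epsilon_r(m)$ is not constant on the integers $m\geq3$.
\end{lem}

\begin{proof}
Suppose that it is constant. The sum is periodic in $m$ and vanishes at $m=0$, so it is even for every $m\in\ZZ$. Since $\epsilon_r(-1)=1$ exactly when $r=2$, we conclude that $2\notin I$.

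Let $\rho$ be the smallest of the radicals of the elements of $I$, and let $I'$ be the set of elements of $I$ with radical $\rho$. Each element of $I\setminus I'$ has a prime factor that does not divide $\rho$. Let $r_0\geq3$ be the least element of $I'$. The other elements of $I'$ are also multiples of $\rho$, and so they are at least $r_0+\rho$.

Let $j$ be an integer prime to $\rho$ with $0<j<r_0$. By the Chinese remainder theorem, we can choose $m$ so that $jm\equiv1\pmod r$ for all $r\in I'$, and so that $m$ is divisible by every prime that divides an element of $I$ but does not divide $\rho$. Then $\epsilon_r(m)=0$ for $r\in I\setminus I'$. For $r\in I'$, we have $\epsilon_r(m)=1$ if and only if $j\leq r/2$. Hence
\begin{equation}\label{eq:even}
\#\{r\in I': r\geq2j\}\quad\text{is even.}
\end{equation}
Taking $j=1$, we see that $\#I'$ is even. Now take
\[j=\begin{cases}(r_0+1)/2&\text{if $r_0$ is odd,}\\(r_0+2)/2&\text{if $r_0\equiv0\pmod4$,}\\(r_0+4)/2&\text{if $r_0\equiv2\pmod4$.}\end{cases}\]
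In the last case $r_0\geq\rho\geq6$. In all three cases $j$ is prime to $r_0$, we have $j<r_0$, and $r_0<2j\leq r_0+\rho$. So \eqref{eq:even} says that $\#I'-1$ is even, a contradiction.
\end{proof}

\section{Other Polynomials Without Stable Primes}\label{sec:other}

The proof of Proposition \ref{prop:finite} needs only a set that contains the post-critical orbit, omits the critical point, and meets each fiber of the map at most once. Such a set is also available for a family of cubic polynomials.

\begin{prop}\label{prop:cubic}
Let $K$ be a number field containing the ninth roots of unity, let $\omega\in K$ be a primitive cube root of unity, and let
\[h_c(x)=(x+\omega c)^3+(1-\omega)c\qquad\text{for }c\in K^*.\]
\begin{enumerate}[topsep=6pt,itemsep=6pt]
\item[\textup{(1)}] The set $\cP(h_c)$ is empty.
\item[\textup{(2)}] If $c$ has valuation $1$ at some prime not dividing $3$, then $\cP_n(h_c)$ has positive density for every $n$.
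\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi(x)=x^3+c$ and $b_n=\psi^n(0)$, so that $h_c^n(x)=\psi^n(x+\omega c)-\omega c$. If the coefficients of $h_c$ are integral at $\fp$, then the constant term shows that $c$ is integral at $\fp$. If $\fp$ divides $3$, the reduction of $h_c$ is a cube. Otherwise the residue field is $\FF_q$ with $q\equiv1\pmod9$. In a finite extension of $\FF_q$, an element is a cube if and only if its norm to $\FF_q$ is a cube. So the argument of Proposition \ref{prop:irre} shows that $h_c^n$ is irreducible over $\FF_q$ if and only if $b_j-\omega c$ is a non-cube for all $1\leq j\leq n$.

Suppose that $\fp$ is stable. Counting $0$ as a cube, the set
\[X=\big\{x\in\FF_q\,:\;x-c\text{ is a cube and }x-\omega c\text{ is not a cube}\big\}\]
then contains $b_j$ for every $j\geq1$. Since $\omega$ is a cube in $\FF_q$, if $x\in X$ then $\omega x-\omega c$ is a cube, and so $\omega x\notin X$. It follows that $0\notin X$, and that $X$ contains at most one of $x,\omega x,\omega^2x$ for each $x$. Thus $\psi$ is injective on $X\cup\{0\}$. A repetition $b_i=b_j$ with $i<j$ now gives $0=b_{j-i}\in X$, a contradiction. This proves (1).

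For (2), note that $b_j-\omega c\equiv(1-\omega)c\pmod{c^2}$ in the local ring at the given prime. Hence $b_j-\omega c$ has valuation $1$ for all $j\geq1$. The valuation modulo $3$ is therefore a character of $K^*/(K^*)^3$ that is nontrivial on each of these elements. By Kummer theory and Chebotarev's theorem, any finite number of them are simultaneously non-cubes modulo a set of primes of positive density.
\end{proof}

We end with the polynomials $\phi_c(x)=x^2+c$ themselves. The result of Ferraguti, Micheli and Schnyder \cite[Lemma 3.1]{FMS} implies that, for $k\in\ZZ$, the polynomial $x^2+k^2$ has no stable primes over any number field containing $\sqrt2$: if it is irreducible over a residue field of such a number field, then the residue characteristic is $7$ modulo $8$. Over $\QQ$, however, the primes $p\equiv3\pmod8$ remain. For $x^2+1$, their argument shows that a stable prime must lie in this class and must divide $\phi_1^r(0)+1$ for some $r\geq2$. The stable prime $3$ does both, so here the pigeonhole principle yields no contradiction, and we do not know how to bound the primes that survive.

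\end{document}
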